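\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{SHORT PROOFS OF DIMENSION ESTIMATES FOR BUNDLE MEASURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayoush and Wojciechowski obtained two lower bounds for the dimension of a vector measure whose Fourier transform takes values in a homogeneous bundle. One concerns the rectifiable dimension and smooth bundles, the other the Hausdorff dimension and Lipschitz bundles. We prove both by integrating the measure against explicit test functions. The first proof uses dominated convergence in place of tangent measures. The second uses the Cauchy--Schwarz inequality in place of Riesz sets and random Salem measures, and it works for all H\"older bundles. It also yields their theorem on purely unrectifiable sets.
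\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
The gradient of a function from $BV(\R^{n})$ is a measure which vanishes on sets of dimension less than $n-1$, and its Fourier transform at $\xi$ is a multiple of $\xi$. Roginskaya and Wojciechowski \cite{RW} asked how singular a vector measure can be when the direction of its Fourier transform is prescribed in some other way. This note gives simpler proofs of the answers found by Ayoush and Wojciechowski in \cite{AW}.

\begin{definition}
Let $E$ be a finite-dimensional real Euclidean space and let $\G(m,E)$ be the set of its $m$-dimensional subspaces. A \emph{bundle} is a continuous map $\phi:\R^{n}\setminus\{0\}\to\G(m,E)$ with $\phi(t\xi)=\phi(\xi)$ for $t>0$. For $m=1$ we speak of a \emph{line bundle}. The class $M_{\phi}$ consists of the non-zero finite $E$-valued Borel measures $\mu$ on $\R^{n}$ such that the real and imaginary parts of $\hat{\mu}(\xi)$ lie in $\phi(\xi)$ for all $\xi\neq0$.
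\end{definition}

In \cite{AW} a non-zero complex multiple of $\hat{\mu}(\xi)$ is required to lie in $\phi(\xi)$. This implies the condition above, and for line bundles the two are equivalent.

\begin{definition}
The \emph{lower Hausdorff dimension} $\dim_{H}(\mu)$ is the infimum of $\dim_{H}F$ over Borel sets $F$ with $\mu(F)\neq0$. The \emph{rectifiable dimension} $\dim_{rect}(\mu)$ is the least $k$ such that the restriction of $\mu$ to some Borel set is a non-zero $k$-rectifiable measure. It equals $n$ if there is no such $k$.
\end{definition}

\begin{definition}
For a nonconstant line bundle $\phi$, let $a(\phi)$ be the least $l\geq 0$ such that $\phi$ is nonconstant on $V\setminus\{0\}$ for every subspace $V\subset\R^{n}$ of dimension $l+1$. Equivalently, $a(\phi)$ is the largest dimension of a subspace $V$ such that $\phi$ is constant on $V\setminus\{0\}$.
\end{definition}

The two principal results of \cite{AW} are the following.

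\begin{thm}[\cite{AW}, Theorem 1.6]\label{rect}
Let $\phi$ be a smooth nonconstant line bundle and let $\mu\in M_{\phi}$. Then:

a) $\dim_{rect}(\mu)\geq n-a(\phi)$;

b) if $\mu$ is rectifiable and $\dim_{H}(\mu)<\frac{n}{2}$, then all values of $\mu$ lie on one line.
\end{thm}

\begin{thm}[\cite{AW}, Theorem 1.7, for $\beta=1$]\label{two}
Let $\phi$ be a bundle which is H\"older with exponent $\beta\in(0,1]$. Assume that there are two-dimensional subspaces $V_{1},\dots,V_{J}\subset\R^{n}$ and subspaces $W_{1},\dots,W_{J}\subset E$ such that $\phi(\xi)\subset W_{i}$ for $\xi\in V_{i}\setminus\{0\}$ and $\bigcap_{i}W_{i}=\{0\}$. Then every $\mu\in M_{\phi}$ satisfies
\[
\dim_{H}(\mu)\geq2\beta.
\]
In particular, $\dim_{H}(\mu)\geq2$ when $\phi$ is Lipschitz.
\end{thm}

The lemma behind Theorem \ref{two} also gives the third result of that paper.

\begin{thm}[\cite{AW}, Theorem 1.8]\label{unrect}
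Let $\phi$ be a nonconstant line bundle, H\"older with exponent $\beta>\frac12$, and let $\mu\in M_{\phi}$. Then $|\mu|(F)=0$ for every purely $1$-unrectifiable Borel set $F$ with $\HH^{1}(F)<\infty$.
\end{thm}

Theorem \ref{rect} is proved in Section 2, and the other two in Section 3. No result on bundle measures is assumed. Apart from basic measure theory and Fourier analysis, we quote two textbook facts: the description of rectifiable sets by $C^{1}$ submanifolds, for Theorem \ref{rect}, and the Besicovitch--Federer theorem, for Theorem \ref{unrect}. Theorem \ref{two} needs neither. Section 4 gives two examples.

\subsection{Background and earlier proofs}
The subject begins with Theorem 3 of \cite{RW}, which gives $\dim_{H}(\mu)\geq1$ for the bundles of Theorem \ref{unrect}. In \cite{AW} it is conjectured that Theorem \ref{rect} a) holds with $\dim_{H}$ in place of $\dim_{rect}$; we do not address this conjecture. For measures solving a linear PDE, Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR} bounded the dimension in terms of wave cones, using blow-ups and singular integrals. Stolyarov \cite{St} extended their bound to all smooth bundles by constructing special tempered tangent measures (see also \cite{Ay}). His theorem contains Theorem \ref{two} for smooth $\phi$, but does not cover Lipschitz bundles. Nor does it contain Theorem \ref{rect}, since the wave cone bound can be smaller than $n-a(\phi)$.

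The proof of Theorem \ref{rect} in \cite{AW} is also a blow-up. It uses the existence of flat tangent measures, improves their convergence to convergence in $\mathcal{S}'$ by a density estimate, extends the bundle condition to distributions, and passes to the limit in that condition. We test $\mu$ itself against $e^{-2\pi ith}$, where $h$ vanishes on a given surface, and average in $t$. Both devices are classical: the first is the usual way of recovering the symbol of an operator \cite{Ho}, and the second is Wiener's way of detecting an atom \cite{K}. Together they make differentiation of measures unnecessary. For a related appearance of normal directions, see the computation by Banica and Burq \cite{BB} of the $L^{1}$ wave front set of a smooth surface measure.

The proof of Theorem \ref{two} in \cite{AW} extends the theory of $s$-Riesz sets to tempered measures with an $L^{2}$ error, and estimates $\hat{\mu}$ in a logarithmic neighbourhood of $V_{i}$. That estimate just fails to give square integrability. The measure is therefore convolved with the Brownian image of a Cantor measure, and the resulting loss is controlled by a dimension bound for sumsets.

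We keep two ideas from this line of work. One, from \cite{AW}, is to gain decay near $V_{i}$ by annihilating $W_{i}$. The other, from \cite{RW} (see also \cite{AW2}, Section 2), is to modulate the measure, project it on $V_{i}$ and use uniqueness of the Fourier transform. All the remaining steps are replaced by one cut-off function. Its construction is the classical argument that sets of zero Hausdorff measure have zero capacity (cf.\ \cite{AH}, Chapter 5, and \cite{HR} for energies of signed measures), and we give it in full. The deduction of Theorem \ref{rect} b) by intersecting normal spaces and the use of the Besicovitch--Federer theorem follow \cite{AW}.

\subsection{Notation}
We put $\hat{\mu}(\xi)=\int e^{-2\pi i\langle\xi,x\rangle}d\mu(x)$ and use the same normalization on subspaces of $\R^{n}$. The variation of $\mu$ is $|\mu|$, and $\|\mu\|=|\mu|(\R^{n})$. The \emph{polar} $f=d\mu/d|\mu|$ is chosen so that $|f|=1$ everywhere. The orthogonal projection of $\R^{n}$ on $V$ is $p_{V}$. Balls are open.

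Let $P(\xi)$ be the orthogonal projection of $E$ on $\phi(\xi)^{\perp}$. Operators on $E$ are extended to its complexification, so the condition defining $M_{\phi}$ reads
\begin{equation}\label{constraint}
P(\xi)\hat{\mu}(\xi)=0\qquad\text{for }\xi\neq0.
\end{equation}
A bundle is smooth, Lipschitz or H\"older if $P$ is so on the unit sphere. This agrees with \cite{AW}, as $\|P(\xi)-P(\eta)\|$ is the usual distance between $\phi(\xi)$ and $\phi(\eta)$.

A set is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^{k}$ cover $\HH^{k}$-almost all of it. It is \emph{purely $k$-unrectifiable} if it meets every $k$-rectifiable set in an $\HH^{k}$-null set. A measure is \emph{$k$-rectifiable} if it has a density with respect to $\HH^{k}\mres R$ for a $k$-rectifiable set $R$.

\section{The rectifiable part}

In this section $\phi$ is a smooth bundle, $\mu\in M_{\phi}$, and $f$ is the polar of $\mu$.

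\subsection{Oscillating test functions}
Set
\[
\sigma(\xi)=e^{-|\xi|^{2}-|\xi|^{-2}}P(\xi),\qquad\sigma(0)=0.
\]
The derivatives of $P$ of order $j$ are $O(|\xi|^{-j})$, so $\sigma$ is a matrix-valued Schwartz function. Hence $\sigma=\hat{\kappa}$ for an integrable matrix-valued function $\kappa$. For $\xi\neq0$ the kernel of $\sigma(\xi)$ in $E$ is $\phi(\xi)$.

\begin{lem}\label{osc}
If $h\in C^{1}(\R^{n})$ is real-valued, then $\sigma(\nabla h(x))f(x)=0$ for $|\mu|$-almost every $x$ in $\{h=0\}$.
\end{lem}

\begin{proof}
For $t>0$ let $\kappa_{t}(x)=t^{n}\kappa(tx)$. The integrable function $\kappa_{t}*\mu$ has Fourier transform $\sigma(\xi/t)\hat{\mu}(\xi)$, which vanishes by \eqref{constraint} and homogeneity. By Fubini's theorem, every $u\in C_{c}(\R^{n})$ therefore satisfies
\[
\int\Big(\int u(x+y/t)\kappa(y)\,dy\Big)d\mu(x)=\int u(z)\,(\kappa_{t}*\mu)(z)\,dz=0.
\]
Take $u=ge^{-2\pi ith}$ with a fixed $g\in C_{c}(\R^{n})$. We get $\int e^{-2\pi ith}S_{t}\,d\mu=0$, where
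\[
S_{t}(x)=\int g(x+y/t)\,e^{-2\pi it(h(x+y/t)-h(x))}\kappa(y)\,dy.
\]
The matrices $S_{t}(x)$ are bounded in norm by $\|g\|_{\infty}\|\kappa\|_{L^{1}}$. As $t\to\infty$ we have $t(h(x+y/t)-h(x))\to\langle\nabla h(x),y\rangle$, so dominated convergence gives $S_{t}(x)\to g(x)\sigma(\nabla h(x))$ for every $x$. Since $\mu$ is finite, the convergence also holds in $L^{1}(|\mu|)$. Thus
\[
\lim_{t\to\infty}\int e^{-2\pi ith}\,g\,\sigma(\nabla h)\,d\mu=0.
\]
The integral is a bounded function of $t$, so its means over $[0,T]$ tend to zero as $T\to\infty$. The means $\frac1T\int_{0}^{T}e^{-2\pi ith(x)}dt$ are bounded by $1$ and tend pointwise to the indicator of $\{h=0\}$. Consequently
\[
\int_{\{h=0\}}g\,\sigma(\nabla h)f\,d|\mu|=0.
\]
As $g\in C_{c}(\R^{n})$ was arbitrary, the lemma follows.
\end{proof}

\begin{cor}\label{normal}
Let $\Sigma\subset\R^{n}$ be a $C^{1}$ submanifold of dimension $k<n$, with normal spaces $N_{x}$. Then for $|\mu|$-almost every $x\in\Sigma$,
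\[
f(x)\in\phi(\xi)\qquad\text{for all }\xi\in N_{x}\setminus\{0\}.
\]
\end{cor}

\begin{proof}
After covering $\Sigma$ by countably many small pieces, we may assume that there are $h_{1},\dots,h_{n-k}\in C^{1}(\R^{n})$ which vanish on $\Sigma$ and whose gradients span $N_{x}$ at each $x\in\Sigma$. Apply Lemma \ref{osc} to the countably many rational linear combinations of these functions. For $|\mu|$-almost every $x\in\Sigma$ we obtain $\sigma(\xi)f(x)=0$ for a dense set of $\xi\in N_{x}$, and by continuity for all $\xi\in N_{x}$.
\end{proof}

\subsection{Proof of Theorem \ref{rect}}
We use the standard equivalent form of the definition of rectifiability (\cite{F}, 3.2.29; for $k=0$ it is trivial).

\begin{thm}\label{C1}
A set in $\R^{n}$ is $k$-rectifiable if and only if countably many $k$-dimensional $C^{1}$ submanifolds cover $\HH^{k}$-almost all of it.
\end{thm}

\begin{proof}[Proof of Theorem \ref{rect}]
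Suppose that $\mu\mres F$ is non-zero and $k$-rectifiable, with $k<n$. By Theorem \ref{C1} it is carried by countably many $k$-dimensional $C^{1}$ submanifolds. Since $\phi$ is a line bundle, Corollary \ref{normal} provides, for $|\mu|$-almost every $x\in F$, a subspace $N_{x}$ such that
\begin{equation}\label{const}
\dim N_{x}=n-k\qquad\text{and}\qquad\phi=\spn\{f(x)\}\ \text{ on }N_{x}\setminus\{0\}.
\end{equation}
A single such point shows that $a(\phi)\geq n-k$, which proves a).

In b) we take $F=\R^{n}$. A $k$-rectifiable measure vanishes on sets of dimension less than $k$, so $k\leq\dim_{H}(\mu)<\frac n2$. If $x$ and $y$ satisfy \eqref{const}, then $N_{x}\cap N_{y}\neq\{0\}$, and so $f(x)$ and $f(y)$ span the same line. This line contains all values of $\mu=f|\mu|$.
\end{proof}

\begin{remark}
Corollary \ref{normal} assumes no relation between $\mu$ and $\HH^{k}$. Thus, in the setting of Theorem \ref{rect}, we have $|\mu|(\Sigma)=0$ for every $C^{1}$ submanifold $\Sigma$ of dimension $k<n-a(\phi)$. This also excludes parts of $\mu\mres\Sigma$ that are singular with respect to $\HH^{k}$.
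\end{remark}

\section{Two results for H\"older bundles}

\subsection{Sets with a small projection}
Fix a subspace $V\subset\R^{n}$ of dimension $k\in\{1,2\}$ and a number $0<\alpha\leq k$. For $u\in C_{c}(V)$ put
\[
\En(u)=\int_{V}|\hat{u}(\xi)|^{2}|\xi|^{k-\alpha}\,d\xi.
\]

\begin{lem}\label{cutoff}
If $K\subset V$ is compact and $\HH^{\alpha}(K)=0$, then there are $\psi_{j}\in C_{c}^{\infty}(V)$ such that $0\leq\psi_{j}\leq1$, $\psi_{j}\to1_{K}$ at every point, and $\En(\psi_{j})\to0$.
\end{lem}

\begin{proof}
For finitely many non-negative $u_{i}\in C_{c}(V)$ we have
\begin{equation}\label{max}
\En(\max_{i}u_{i})\leq\sum_{i}\En(u_{i}).
\end{equation}
If $\alpha=k$, this is clear from $\En(u)=\int|u|^{2}$. Otherwise $\gamma=k-\alpha$ lies in $(0,2)$. By rotation and scaling, $\int_{V}|e^{2\pi i\langle\xi,z\rangle}-1|^{2}|z|^{-k-\gamma}dz=c|\xi|^{\gamma}$ with $0<c<\infty$, so Plancherel's theorem gives
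\[
c\,\En(u)=\int_{V}\int_{V}\frac{|u(y+z)-u(y)|^{2}}{|z|^{k+\gamma}}\,dy\,dz.
\]
Now \eqref{max} follows from $|\max_{i}s_{i}-\max_{i}t_{i}|^{2}\leq\sum_{i}|s_{i}-t_{i}|^{2}$.

Fix a smooth $b:V\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Given $j$, cover $K$ by finitely many balls $B(y_{i},r_{i})$ with $y_{i}\in K$ and $\sum_{i}r_{i}^{\alpha}<j^{-\alpha}$, and set
\[
u(y)=\max_{i}\,b\Big(\frac{y-y_{i}}{r_{i}}\Big).
\]
By \eqref{max} and scaling, $\En(u)\leq\En(b)\sum_{i}r_{i}^{\alpha}\leq\En(b)j^{-\alpha}$. Moreover, $u=1$ near $K$ and $u=0$ outside the $\frac2j$-neighbourhood of $K$. Let $\psi_{j}$ be the convolution of $u$ with a smooth probability density supported so close to $0$ that $\psi_{j}=1$ on $K$ and $\psi_{j}=0$ outside the $\frac3j$-neighbourhood of $K$. Since $|\hat{\psi}_{j}|\leq|\hat{u}|$, we have $\En(\psi_{j})\leq\En(u)$.
\end{proof}

\begin{lem}\label{proj}
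Let $\phi$ be H\"older with exponent $\beta>\frac{\alpha}{2}$ and let $\mu\in M_{\phi}$. Let $W\subset E$ be a subspace which, for each $\xi\in V\setminus\{0\}$, contains $\phi(\xi)$ or $\phi(-\xi)$. Then $\mu(F)\in W$ for every Borel set $F$ with $\HH^{\alpha}(p_{V}(F))=0$.
\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection of $E$ on $W^{\perp}$ and let $\nu=Q\mu$. We must show that $\nu(F)=0$. By inner regularity we may assume that $F$ is compact.

Fix $\zeta\in\R^{n}$ and consider $\xi\in V$ with $|\xi|>|\zeta|$. The unit vectors in the directions of $\xi$ and $\zeta+\xi$ are at most $2|\zeta|/|\xi|$ apart. If $\phi(\xi)\subset W$, then $Q=QP(\xi)$, and \eqref{constraint} gives
\begin{equation}\label{decay}
|\hat{\nu}(\zeta+\xi)|=\big|Q\big(P(\xi)-P(\zeta+\xi)\big)\hat{\mu}(\zeta+\xi)\big|\leq L\|\mu\|\Big(\frac{2|\zeta|}{|\xi|}\Big)^{\beta},
\end{equation}
where $L$ is the H\"older constant of $P$ on the sphere. If instead $\phi(-\xi)\subset W$, we apply this to $-\xi$ and $-\zeta$ and get the same bound, because $\nu$ is real and so $|\hat{\nu}|$ is even. Since also $|\hat{\nu}|\leq\|\mu\|$ and $0<\alpha<2\beta$, polar coordinates yield
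\[
I:=\int_{V}|\hat{\nu}(\zeta-\xi)|^{2}|\xi|^{\alpha-k}\,d\xi\leq C_{\zeta}\int_{0}^{\infty}\min(1,r^{-2\beta})\,r^{\alpha-1}\,dr<\infty.
\]

Take the functions $\psi_{j}$ from Lemma \ref{cutoff} for $K=p_{V}(F)$. By Fourier inversion on $V$ and the Cauchy--Schwarz inequality,
\[
\Big|\int_{\R^{n}}\psi_{j}(p_{V}x)\,e^{-2\pi i\langle\zeta,x\rangle}\,d\nu(x)\Big|
=\Big|\int_{V}\hat{\psi}_{j}(\xi)\,\hat{\nu}(\zeta-\xi)\,d\xi\Big|
\leq\sqrt{\En(\psi_{j})\,I}\longrightarrow0.
\]
By dominated convergence, the integral on the left tends to the Fourier transform of $\nu\mres p_{V}^{-1}(K)$ at $\zeta$. As $\zeta$ was arbitrary, this restriction is the zero measure. Since $F\subset p_{V}^{-1}(K)$, we get $\nu(F)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
Let $F$ be a Borel set with $\dim_{H}F<2\beta$, and choose $\alpha$ with $\dim_{H}F<\alpha<2\beta\leq 2$. Then $\HH^{\alpha}(p_{V_{i}}(F))\leq\HH^{\alpha}(F)=0$ for each $i$. Lemma \ref{proj} with $k=2$ gives $\mu(F)\in\bigcap_{i}W_{i}=\{0\}$. \qed

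\begin{remark}
The regularity of $\phi$ enters only in \eqref{decay}. Hence, as in \cite{AW}, it is needed only at the points of the circles $V_{i}\cap S^{n-1}$.
\end{remark}

\subsection{Purely unrectifiable sets}
We recall one case of the Besicovitch--Federer theorem (\cite{M}, Theorem 18.1; for $n=1$ it is trivial).

\begin{thm}\label{BF}
If $F\subset\R^{n}$ is a purely $1$-unrectifiable Borel set with $\HH^{1}(F)<\infty$, then $\HH^{1}(p_{\spn\{v\}}(F))=0$ for almost every $v\in S^{n-1}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{unrect}]
Let $F'\subset F$ be a Borel set. For $v$ as in Theorem \ref{BF}, apply Lemma \ref{proj} with $k=\alpha=1$, $V=\spn\{v\}$ and $W=\phi(v)$. We obtain $\mu(F')\in\phi(v)$ for almost every $v\in S^{n-1}$, and by continuity for every $v$. Two of the lines $\phi(v)$ are distinct, so $\mu(F')=0$. As $F'$ was arbitrary, $|\mu|(F)=0$.
\end{proof}

\section{Examples and PDE-constrained measures}

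\begin{example}
Let $n=3$, $E=\R^{3}$, $0<\beta\leq1$ and
\[
\phi(\xi)=\spn\{(|\xi_{1}|^{\beta},|\xi_{2}|^{\beta},|\xi_{3}|^{\beta})\}.
\]
Theorem \ref{two} applies with $V_{i}=W_{i}=e_{i}^{\perp}$, $i=1,2,3$, and gives $\dim_{H}(\mu)\geq2\beta$ for $\mu\in M_{\phi}$. This bundle is not differentiable at any point of the planes $V_{i}$, so it is outside the scope of \cite{ADHR} and \cite{St}.
\end{example}

\begin{example}
Let $A(D)$ be a homogeneous differential operator with constant real coefficients, acting on $E$-valued functions, whose symbol $\A(\xi)$ has constant rank for $\xi\neq0$. Then $\phi(\xi)=\ker\A(\xi)$ is a smooth bundle, and every non-zero finite measure with $A(D)\mu=0$ belongs to $M_{\phi}$. By Corollary \ref{normal}, on any $C^{1}$ submanifold $\Sigma$ of dimension $k<n$,
\[
\frac{d\mu}{d|\mu|}(x)\in\bigcap_{\xi\perp T_{x}\Sigma}\ker\A(\xi)\qquad\text{for }|\mu|\text{-almost every }x\in\Sigma.
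\]
For the part of $\mu\mres\Sigma$ which has a density with respect to $\HH^{k}$, this relation was obtained by blow-up in \cite{ADHR}, Lemma 2.3, where no rank condition is needed.
\end{example}

\end{document}
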